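# A short proof of the Fang–Rosso realization of quantum groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fang and Rosso realize the quantum group of a symmetrizable Kac–Moody algebra as a quotient of a quantum quasi-symmetric algebra. We prove their theorem in full by applying the Dynkin operator to a shortest counterexample. The proof uses no shuffle computations, representation theory or coradical filtration. It does not assume the corresponding theorem for the positive half, which follows as a corollary.

## 1. Introduction

Let $\mathfrak g$ be a symmetrizable Kac–Moody algebra. Fang and Rosso [FR] construct an algebra $Q=Q_H(M)$ inside a cotensor coalgebra, generated by elements $K_i^{\pm1},E_i,F_i,\xi_i$. We recall it in §2. Let $J$ be the ideal of $Q$ generated by the elements $\xi_i-K_i^2+1$. Their main result is the following.

**Theorem** ([FR, Theorem 3]). *Let $\Bbbk$ be a field of characteristic $0$, and suppose that $q\in\Bbbk^\times$ is not a root of unity. Then*
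$$e_i\mapsto E_i,\qquad f_i\mapsto F_iK_i^{-1},\qquad t_i\mapsto K_i$$
*defines an isomorphism of Hopf algebras $\varphi:U_q(\mathfrak g)\to Q/J$.*

### Previous proofs

I know of two proofs: the original one, and that of Li, Hu and Rosso [LHR, Theorem 4.1], which also treats several parameters. Both have four parts.

1. The relations of $U_q(\mathfrak g)$ are checked by computing quasi-shuffle products.
2. The quantum Gabber–Kac theorem is quoted. It says that each half of $U_q(\mathfrak g)$ is a quantum shuffle algebra [R], or equivalently that the Drinfeld pairing is nondegenerate. Its standard proof [L, §33.1], for $q$ an indeterminate, uses integrable modules, specialization at $q=1$ and classical Kac–Moody theory.
3. Injectivity is reduced to injectivity in low degree. In [FR] this is an argument about Hopf ideals. In [LHR] it uses the coradical filtration and the theorems of Taft–Wilson and Heyneman–Radford.
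4. Injectivity in low degree is said to hold "by definition" [FR], or to be "clear" [LHR].

Part 4 needs an argument. The ideal $J$ is not homogeneous, and $Q$ is not given by a presentation. A long relation of $Q$ could therefore become a relation among the $K_i$ modulo $J$. In positive characteristic this does happen (§5).

### What is new

The statement is that of [FR]. The proof is new: it dispenses with the computations and theorems in parts 1–3, and it includes a proof of part 4.

We take a shortest relation of $Q$ that fails in $U_q(\mathfrak g)$. Its image is skew-primitive, and the Dynkin operator shows that this image lies in the adjoint module generated by a single generator. Two short arguments rule this out. One treats relations in the $E_i$ alone or the $F_i$ alone, and the other treats mixed relations.

Only two general results are quoted. The universal property of cotensor coalgebras is needed to define $Q$. The diamond lemma is used in the appendix to recall the triangular decomposition.

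Several ideas come from elsewhere. The description of the Dynkin operator as a convolution is classical [Re], and Fang [F] applied it to Nichols algebras. Step 4 below follows the outline of Gabber and Kac [GK], who play a quadratic condition on degrees against integrability. Our quadratic condition is a form of the full-twist condition in [F]. Lemmas 1 and 2 are standard (compare [AS], [R], [LHR]). Lemma 3 adapts the filtration method of Joseph and Letzter [JL]. All three lemmas are proved here.

## 2. Definitions

Let $(c_{ij})_{i,j\in I}$ be the generalized Cartan matrix. Let $a_{ij}=d_ic_{ij}$ be its symmetrization, where the $d_i$ are positive integers. Put $\kappa_i=(q^{d_i}-q^{-d_i})^{-1}$.

Let $\Gamma$ be the free abelian group on the $K_i$, and let $H=\Bbbk\Gamma$. For $\beta=\sum\beta_i\alpha_i\in\mathbb N^I$, put $K_\beta=\prod K_i^{\beta_i}$ and $|\beta|=\sum\beta_i$. Define a bilinear form by $(\alpha_i,\alpha_j)=a_{ij}$.

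In a Hopf algebra, write $u\triangleright v=\sum u_{(1)}vS(u_{(2)})$ for the adjoint action. For a group-like element $K$, call $x$ **$K$-primitive** if $\Delta x=x\otimes1+K\otimes x$. Such an $x$ satisfies
$$S^2x=K^{-1}xK,\qquad x\triangleright v=xv-KvK^{-1}x,$$
and the Leibniz rule
$$x\triangleright(vw)=(x\triangleright v)\,w+(K\triangleright v)(x\triangleright w).$$

### The quantum group

Let $T$ be generated by $H$ and letters $E_i,F_i$, subject only to
$$K_iE_jK_i^{-1}=q^{a_{ij}}E_j,\qquad K_iF_jK_i^{-1}=q^{-a_{ij}}F_j.\tag{1}$$
Then $T=T'\otimes H$, where $T'$ is the free algebra on the letters. It is a Hopf algebra in which $E_i$ and $F_i$ are $K_i$-primitive.

The quantum group $U=U_q(\mathfrak g)$ is the quotient of $T$ by the relations
$$E_i\triangleright F_j=\delta_{ij}\kappa_i(K_i^2-1),\tag{2}$$
$$E_i^{1-c_{ij}}\triangleright E_j=0,\qquad F_i^{1-c_{ij}}\triangleright F_j=0\qquad(i\ne j).\tag{3}$$
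With $e_i=E_i$, $f_i=F_iK_i^{-1}$ and $t_i=K_i$, these are the usual commutation and Serre relations. Let $\pi:T\to U$ be the quotient map of Hopf algebras.

Let $U^+$ and $U^-$ be the $\mathbb N^I$-graded algebras on the $E_i$ and on the $F_i$, respectively, defined by (3). The triangular decomposition (see the appendix) says that multiplication $U^+\otimes U^-\otimes H\to U$ is bijective. Thus
$$U=\bigoplus_{\mu,\nu}U_{\mu,\nu},\qquad U_{\mu,\nu}=U^+_\mu U^-_\nu H.$$
This is a grading of the *coalgebra* $U$, because $\Delta$ keeps the $E$'s to the left of the $F$'s in both tensor factors.

### The quasi-symmetric algebra

Let $W$ have basis $\{E_i,F_i,\xi_i\}_{i\in I}$, and put $M=W\otimes H$. Make $A=H\oplus M$ an algebra as follows. Impose (1), let $\Gamma$ commute with the $\xi_i$, and set
$$E_i\cdot F_j=\delta_{ij}\kappa_i\xi_i.$$
All other products of two basis vectors of $W$ are zero. Triple products in $W$ vanish and $\Gamma$ acts by automorphisms, so $A=(\Bbbk1\oplus W)\rtimes\Gamma$ is associative.

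An $H$-bicomodule is a vector space graded by a left degree and a right degree in $\Gamma$. For $K\in\Gamma$, give $K,\ E_iK,\ F_iK,\ \xi_iK$ the right degree $K$, and the respective left degrees $K,\ K_iK,\ K_iK,\ K_i^2K$. The product of $A$ respects both degrees.

Let $C=H\oplus M\oplus M^{\Box2}\oplus\cdots$ be the cotensor coalgebra, with the deconcatenation coproduct. Let $\mathrm{pr}:C\to A$ be the projection. We use the following universal property [N].

> Let $g:B\to H$ be a coalgebra map, and let $f:B\to M$ be a bicomodule map that vanishes on the coradical of $B$. There is a unique coalgebra map $B\to C$ with projection $g+f$. It equals $g+\sum_{n\ge1}f^{\otimes n}\Delta^{(n)}$, where $\Delta^{(n)}:B\to B^{\otimes n}$ is the iterated coproduct.

Taking $B=C\otimes C$, we obtain a unique coalgebra map $*:C\otimes C\to C$ with
$$\mathrm{pr}(u*v)=\mathrm{pr}(u)\cdot\mathrm{pr}(v).\tag{4}$$
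By uniqueness, $*$ is associative and unital because the product of $A$ is. So $C$ is a bialgebra. This is the product of [FR], whose map $\alpha$ is our product $M\otimes M\to M$.

By definition, $Q$ is the subalgebra of $C$ generated by $H$ and $M$. It is a subbialgebra.

Give $E_i,F_i,\xi_i$ the **degrees** $(\alpha_i,0)$, $(0,\alpha_i)$, $(\alpha_i,\alpha_i)$, and give $H$ degree zero. The **length** of a degree $(\beta,\gamma)$ is $|\beta|+|\gamma|$. The explicit formula above shows that $*$ is homogeneous. It also shows that $K*u$ and $u*K$ are the products in $A$ when $K\in\Gamma$ and $u\in A$. Hence there is a map of graded bialgebras
$$\rho:T\to Q,\qquad K_i\mapsto K_i,\quad E_i\mapsto E_i,\quad F_i\mapsto F_i.$$

## 3. Three lemmas

**Lemma 1.** *In a Hopf algebra, let $e$ be $g$-primitive and let $y$ be $h$-primitive, with $gh=hg$. Suppose that*
$$geg^{-1}=pe,\qquad gyg^{-1}=\lambda y,\qquad heh^{-1}=\lambda'e$$
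*for scalars $p,\lambda,\lambda'$. Put $\tau=\lambda\lambda'$ and $y_n=e^n\triangleright y$. Then*
$$\Delta y_n=y_n\otimes1+\sum_{k=0}^n t_{n,k}\,e^{n-k}g^kh\otimes y_k,\qquad t_{n,k}=\binom nk_{p}\ \prod_{l=k}^{n-1}(1-p^l\tau).$$
*In particular, $y_n$ is $g^nh$-primitive if $p^{n-1}\tau=1$.*

*Proof.* We have $y_{n+1}=ey_n-p^n\lambda y_ne$. Applying $\Delta$ gives, by induction, a formula of the stated form with
$$t_{n+1,k}=(1-p^{n+k}\tau)\,t_{n,k}+p^{n+1-k}\,t_{n,k-1}.$$
The stated coefficients satisfy this recursion by the two Pascal rules for Gaussian binomials,
$$\binom nk_p+p^{n+1-k}\binom n{k-1}_p=\binom{n+1}k_p=p^k\binom nk_p+\binom n{k-1}_p.\qquad\square$$

**Lemma 2.** *Let $y\in U$ be $K$-primitive, with $K\in\Gamma$. Its component in $H$ is a multiple of $K-1$. If it has a nonzero component in $U_{\mu,\nu}$ with $(\mu,\nu)\ne(0,0)$, then $K=K_{\mu+\nu}$ and one of $\mu,\nu$ is zero.*

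*Proof.* Every component of $y$ is $K$-primitive, so assume $0\neq y\in U_{\mu,\nu}$. Write $y=\sum_{L\in\Gamma}y_LL$ with $y_L\in U^+_\mu U^-_\nu$.

If $\mu=\nu=0$, comparing coefficients of $L\otimes L$ gives $y_L=0$ for $L\ne1,K$. Since $\varepsilon(y)=0$, the first claim follows.

Otherwise we compare three components of $\Delta y$.

- The component in $U_{\mu,\nu}\otimes H$ is $\sum y_LL\otimes L$. It must equal $y\otimes1$, so $y=\sum_r a_rb_r$ with $a_r\in U^+_\mu$ and $b_r\in U^-_\nu$.
- The component in $H\otimes U_{\mu,\nu}$ is then $K_{\mu+\nu}\otimes y$. So $K=K_{\mu+\nu}$.
- The component in $U_{\mu,0}\otimes U_{0,\nu}$ is $\sum a_rK_\nu\otimes b_r\ne0$. So $\mu=0$ or $\nu=0$. $\square$

**Lemma 3.** *For every $K\in\Gamma$, we have $(U\triangleright K)\cap H=\Bbbk K$.*

*Proof.* Filter the algebra $U$ by $U_{<d}=\bigoplus_{|\mu|+|\nu|<d}U_{\mu,\nu}$. Let $a$ be a word in the $E_i$ and $b$ a word in the $F_i$, of total length $d$. Then
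$$a\triangleright K=a'K,\qquad b\triangleright K=Kb',$$
where $a'\in U^+$ and $b'\in U^-$ have the same degrees as $a$ and $b$. Expand $a\triangleright(Kb')$ by the Leibniz rule. By (2), every term in which some $E_i$ acts on $b'$ lies in $U_{<d}$. Hence
$$ab\triangleright K\equiv a'Kb'\pmod{U_{<d}}.\tag{5}$$

Choose words $a_r$ such that the $a_r\triangleright K$ form a basis of $U^+\triangleright K$. Choose words $b_s$ in the same way for $U^-\triangleright K$.

The elements $a_rb_s\triangleright K$ span $U\triangleright K$. To see this, note that $ab$ and $ba$ agree up to a nonzero scalar modulo $U_{<d}$. Work with $ab\triangleright K$ modulo $U_{<d}\triangleright K$. We may replace $b$ by a combination of the $b_s$ of the same degree, exchange the two factors, replace $a$ in the same way, and exchange back. Induction on $d$ proves the spanning claim.

By the triangular decomposition, the leading terms $a_r'Kb_s'$ in (5) are linearly independent. So a combination of the $a_rb_s\triangleright K$ lies in $H$ only if it involves no term of positive length. It is then a multiple of $K$. $\square$

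## 4. Proof of the theorem

### Step 1. The map $\varphi$ exists and is surjective

By Lemma 1, the left sides of (2) and (3) are skew-primitive in $T$. Indeed, $\tau=1$ in (2), and $\tau=p^{c_{ij}}$ in (3).

Every skew-primitive element of $C$ lies in $H\oplus M$, because deconcatenation $M^{\Box n}\to M\otimes M^{\Box(n-1)}$ is injective for $n\ge2$. Such an element equals its own projection. By (4), we may therefore evaluate $\rho$ on these left sides using the product of $A$. The Serre elements give $0$, and
$$\rho(E_i\triangleright F_j)=\delta_{ij}\kappa_i\xi_i.\tag{6}$$

Thus $\rho$ is surjective and $\rho(\ker\pi)=J$. So $\rho$ induces the surjective bialgebra map $\varphi:U\to Q/J$, whose kernel is $\pi(\ker\rho)$. A bialgebra isomorphism from a Hopf algebra is an isomorphism of Hopf algebras. It remains to prove that the graded ideal $N=\ker\rho$ satisfies $\pi(N)=0$.

### Step 2. A shortest counterexample

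First, $N=(N\cap T')H$. Indeed, let $z=\sum_{L\in\Gamma}z_LL\in N$ with $z_L\in T'$. The component of $\Delta\rho(z)$ in $Q\otimes H$ is $\sum\rho(z_LL)\otimes L$, so each $z_L$ lies in $N$.

Suppose that $\pi(N)\ne0$. Choose a homogeneous $x\in N\cap T'$ of least length $d$ such that
$$y:=\pi(x)\ne0.$$
Let $(\beta,\gamma)$ be its degree. We have $d\ge2$, since $\rho$ kills neither $1$ nor any letter. Write
$$\Delta x=x\otimes1+K_{\beta+\gamma}\otimes x+x^\circ.$$
Both tensor factors of $x^\circ$ have length less than $d$, and $(\rho\otimes\rho)(x^\circ)=0$. Let $N_{<d}$ be the part of $N$ of length less than $d$. Then
$$x^\circ\in N_{<d}\otimes T+T\otimes N_{<d},\qquad \pi(N_{<d})=0,\tag{7}$$
where the second statement is the minimality of $d$. In particular, $y$ is $K_{\beta+\gamma}$-primitive.

### Step 3. The Dynkin operator

Fix $j\in I$. Let $D$ be the derivation of $T$ that multiplies each monomial by the number of letters $E_j$ in it. Put
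$$\theta(u)=\sum D(u_{(1)})\,S(u_{(2)}).$$
Since $D$ is a derivation,
$$\theta(uv)=\theta(u)\,\varepsilon(v)+u\triangleright\theta(v).$$
We have $\theta(E_j)=E_j$, and $\theta$ kills the other letters. Hence $\theta(x)=x_j\triangleright E_j$, where $x_jE_j$ is the sum of the terms of $x$ that end in $E_j$.

On the other hand, both $\pi D$ and $\pi S=S\pi$ vanish on the graded subspace $N_{<d}$. By (7), the term $x^\circ$ contributes nothing to $\pi\theta(x)$. So $\pi\theta(x)=\pi(Dx)=\beta_jy$, and therefore
$$\beta_j\,y=\pi(x_j)\triangleright E_j.\tag{8}$$
Since $\Bbbk$ has characteristic $0$, we can divide by $\beta_j$ whenever $\beta_j>0$. The same argument applies with $F_j$ and $\gamma_j$ in place of $E_j$ and $\beta_j$.

### Step 4. The case where $\beta$ or $\gamma$ is zero

Suppose that $\gamma=0$, so that $y\in U^+_\beta$. The case $\beta=0$ is the same, with $F$ and $q^{-1}$ in place of $E$ and $q$.

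We compute $S^2y$ in two ways. Since $y$ is $K_\beta$-primitive, $S^2y=q^{-(\beta,\beta)}y$. Also, $S^2$ is an algebra map with $S^2E_i=q^{-a_{ii}}E_i$. As $q$ is not a root of unity,
$$(\beta,\beta)=\sum_i\beta_ia_{ii}>0.$$
Choose $i$ with $(\alpha_i,\beta)>0$. We cannot have $\beta=d\alpha_i$, since the last equation would give $d^2=d$. So $\beta_j>0$ for some $j\ne i$, and (8) gives $y\in U^+\triangleright E_j$.

Let $R\subset U^+$ consist of the $v$ such that $E_i^n\triangleright v=0$ for large $n$. By the Leibniz rule, $R$ is a graded subalgebra. By (3), it contains every $E_k$ with $k\ne i$, so it is stable under the adjoint action of these $E_k$. It is also stable under that of $E_i$. Hence $U^+\triangleright E_j\subset R$, and so $y\in R$.

Let $n\ge1$ be least with $y_n:=E_i^n\triangleright y=0$. Apply Lemma 1 with $p=q^{a_{ii}}$ and $\tau=q^{2(\alpha_i,\beta)}$. The component of $\Delta y_n$ in $U_{\alpha_i,0}\otimes U$ is
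$$\frac{1-p^n}{1-p}\,(1-p^{n-1}\tau)\;E_iK_i^{n-1}K_\beta\otimes y_{n-1}.$$
This is nonzero, because $p^n$ and $p^{n-1}\tau$ are powers of $q$ with positive exponents. This contradicts $y_n=0$.

### Step 5. The case where $\beta$ and $\gamma$ are both nonzero

By (2), the components of $y$ lie in spaces $U_{\mu,\nu}$ with $\mu\le\beta$ and $\nu\le\gamma$ coordinatewise. By Lemma 2, a nonzero component outside $H$ would have $\mu+\nu=\beta+\gamma$ with one of $\mu,\nu$ zero. This is impossible, so
$$y=c\,(K_{\beta+\gamma}-1),\qquad c\ne0.$$

Choose $j$ with $\beta_j>0$. By (2),
$$F_k\triangleright E_j=-q^{a_{kj}}E_j\triangleright F_k\in\Bbbk(K_j^2-1)\qquad\text{for all }k.$$
Since $U=U^+U^-H$, equation (8) gives
$$y\in U\triangleright E_j\subset U^+\triangleright E_j+U\triangleright(K_j^2-1).$$
Give $E_i$, $F_i$, $K_i$ the weights $1$, $-1$, $0$. This grades the Hopf algebra $U$. The first summand has only positive weights, the second is a graded subspace, and $y$ has weight $0$. Therefore
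$$y\in U\triangleright(K_j^2-1)\subset U\triangleright K_j^2+\Bbbk1.$$
Lemma 3 now gives $y\in\Bbbk K_j^2+\Bbbk1$. Hence $K_{\beta+\gamma}=K_j^2$, that is, $\beta=\gamma=\alpha_j$.

So $x=c'\,(E_j\triangleright F_j)+c''E_jF_j$ for some scalars $c',c''$. Since $\pi(x)\in H$, we have $c''=0$. Since $\rho(x)=0$, equation (6) gives $c'=0$. This contradicts $y\ne0$.

Both cases are impossible. Hence $\pi(N)=0$, and the theorem is proved. $\blacksquare$

## 5. Two remarks

**The positive half.** On the free algebra generated by the $E_i$, the map $\rho$ is the canonical map to the quantum shuffle algebra. Its kernel contains the Serre elements by Step 1, and we have shown that it lies in $\ker\pi$. By the triangular decomposition, the kernel is exactly the Serre ideal. This is the quantum Gabber–Kac theorem, for every symmetrizable Cartan matrix and every $q$ that is not a root of unity.

**Injectivity in low degree is not formal.** Let $\Bbbk$ have characteristic $\ell>0$, with $q$ still not a root of unity. The definitions and Step 1 are unchanged. Since $\xi_i$ commutes with $K_i^2$, the power $\xi_i^{*\ell}$ is skew-primitive. It therefore equals its value in $A$, which is $0$. In $Q/J$ we obtain
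$$K_i^{2\ell}-1=(K_i^2-1)^\ell=0.$$
So $\varphi$ is not injective even on $H$. Any proof of part 4 in §1 must use characteristic $0$. Ours uses it only to divide by $\beta_j$ or $\gamma_j$ in Step 3.

## Appendix. The triangular decomposition

We recall the standard proof, to make clear that it holds for every $q$ considered here and does not depend on §4.

Let $\tilde U$ be the quotient of $T$ by (2) alone. It is a Hopf algebra by Lemma 1. Use (1), (2) and the group law to rewrite $KE_i$, $KF_i$, $F_jE_i$ and $K\cdot L$, for $K,L\in\Gamma$. Every overlap begins with an element of $\Gamma$. The overlaps resolve because conjugation by $\Gamma$ multiplies each relation by a scalar.

The diamond lemma [B] says that, for a terminating rewriting system whose ambiguities resolve, the irreducible words form a basis. It gives
$$\tilde U=\tilde U^+\otimes\tilde U^-\otimes H,$$
where $\tilde U^+$ and $\tilde U^-$ are free on the $E_i$ and on the $F_i$. The proof of Lemma 2 therefore applies to $\tilde U$.

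Let $s\in\tilde U^+_\beta$ be a Serre element. By Lemma 1, $s$ is $K_\beta$-primitive and $F_k\triangleright s$ is $K_{\beta+\alpha_k}$-primitive. By (2), $F_k\triangleright s$ lies in $\tilde U_{\beta-\alpha_k,0}$, which we read as zero if $\beta_k=0$. Since $|\beta|\ge2$, Lemma 2 forces $F_k\triangleright s=0$. So $s$ commutes with each $F_k$ up to a nonzero scalar. In the same way, each Serre element of $\tilde U^-$ commutes with each $E_k$ up to a nonzero scalar.

Let $\mathcal S^\pm\subset\tilde U^\pm$ be the Serre ideals. It follows that the ideal of $\tilde U$ generated by the Serre elements is
$$\mathcal S^+\tilde U^-H+\tilde U^+\mathcal S^-H.$$
Passing to the quotient gives $U=U^+\otimes U^-\otimes H$. $\square$

## References

- [AS] N. Andruskiewitsch and H.-J. Schneider, *Finite quantum groups and Cartan matrices*, Adv. Math. 154 (2000), 1–45.
- [B] G. M. Bergman, *The diamond lemma for ring theory*, Adv. Math. 29 (1978), 178–218.
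- [F] X. Fang, *On defining ideals and differential algebras of Nichols algebras*, arXiv:1104.0973.
- [FR] X. Fang and M. Rosso, *Multi-brace cotensor Hopf algebras and quantum groups*, arXiv:1210.3096.
- [GK] O. Gabber and V. G. Kac, *On defining relations of certain infinite-dimensional Lie algebras*, Bull. Amer. Math. Soc. 5 (1981), 185–189.
- [JL] A. Joseph and G. Letzter, *Separation of variables for quantized enveloping algebras*, Amer. J. Math. 116 (1994), 127–177.
- [L] G. Lusztig, *Introduction to Quantum Groups*, Birkhäuser, 1993.
- [LHR] Y. Li, N. Hu and M. Rosso, *Multi-parameter quantum groups via quantum quasi-symmetric algebras*, arXiv:1307.1381.
- [N] W. D. Nichols, *Bialgebras of type one*, Comm. Algebra 6 (1978), 1521–1552.
- [R] M. Rosso, *Quantum groups and quantum shuffles*, Invent. Math. 133 (1998), 399–416.
- [Re] C. Reutenauer, *Free Lie Algebras*, Oxford University Press, 1993.
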